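# A short proof of the phase transition in high-dimensional multi-reference alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romanov, Bendory and Ordentlich proved that the sample complexity of multi-reference alignment in dimension $L$ has a phase transition at signal-to-noise ratio $2\log L$. We give a short, self-contained proof. Above the threshold, we shift the samples so that their average is as long as possible, and one uniform bound on this length shows that almost all samples are then correctly aligned. Below the threshold, the key estimate is an application of Jensen's inequality. The proof gives a slightly stronger statement on both sides.

## 1. Introduction

Let $G$ be the group of the $L$ cyclic shifts of $\mathbb R^L$. We observe
$$Y_i=R_iX+\sigma Z_i,\qquad i=1,\dots,n,\qquad \sigma^2=\frac{L}{\alpha\log L}.$$
Here $X$ and the $Z_i$ are standard Gaussian vectors, the $R_i$ are uniform on $G$, and all are independent. The parameter $\alpha>0$ is fixed, $L\to\infty$, and logarithms are natural. Write $Y^n=(Y_1,\dots,Y_n)$ and define
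$$\rho(X,\hat X)=\frac1L\min_{R\in G}\|X-R\hat X\|^2,\qquad \mathrm{MSE}(n)=\inf_{\hat X}\mathbb E\,\rho\big(X,\hat X(Y^n)\big).$$
The sample complexity is $n^*=n^*(L,\alpha,\varepsilon)=\min\{n:\mathrm{MSE}(n)\le\varepsilon\}$. The benchmark without shifts is $n^*_{\rm AWGN}=\lceil(1/\varepsilon-1)\sigma^2\rceil$.

### Previous results

**Theorem A** (Romanov, Bendory and Ordentlich [1, Theorem 2.1]).

1. *If $\alpha>2$, then*
$$\lim_{\varepsilon\to0}\lim_{L\to\infty}\frac{n^*}{\sigma^2/\varepsilon}=\lim_{\varepsilon\to0}\lim_{L\to\infty}\frac{n^*}{n^*_{\rm AWGN}}=1.$$
2. *If $\alpha\le2$ and $0<\varepsilon<1$, then $n^*=\omega(\sigma^2\log(1/\varepsilon))$. In particular, $n^*/n^*_{\rm AWGN}\to\infty$ for fixed $\varepsilon$.*

The proof in [1] is the only one I know. The same authors later followed its program for Gaussian mixtures with independent centres, using the I-MMSE relation in the lower bound [2]. Dou, Fan and Zhou [3] found minimax rates for a continuous version of the model. Those rates hold up to constant factors and do not locate the threshold $\alpha=2$.

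### What is new

We prove the following.

**Theorem B.**

1. *If $\alpha>2$ and $0<\varepsilon<\big(\frac{\alpha-2}{\alpha+2}\big)^2$, then*
$$\lim_{L\to\infty}\frac{n^*}{\sigma^2}=\frac1\varepsilon-1.$$
2. *If $\alpha\le2$ and $0<\varepsilon<1$, then*
$$n^*\ge\big(\tfrac12-o(1)\big)\sqrt{\alpha\log L}\;\sigma^2\log(1/\varepsilon),$$
*uniformly for $\varepsilon$ bounded away from $1$.*

Theorem B implies Theorem A. For small $\varepsilon$, the two inner limits in A(1) equal $1-\varepsilon$ and $1$, and B(2) is a quantitative form of A(2). At fixed $\varepsilon$ and $\alpha>2$, the argument of [1] places $n^*/\sigma^2$ asymptotically between $1/\varepsilon-1$ and $1/\varepsilon+c(\alpha)$. Theorem B closes this gap for small $\varepsilon$, and so also shows that the inner limits exist.

The main contribution is the simpler proof.

**Upper bound (Section 3).** The proof in [1] splits the sample, searches a net of the sphere for a template using a thresholded score, and aligns fresh samples to that template. It needs a bound on the Fourier coefficients of $X$, a count of large correlations, two tail bounds for the score, and an analysis of matching against an imperfect template. We need none of these steps. We use the quasi-maximum-likelihood alignment of Bandeira, Charikar, Singer and Zhu [4] and analyse it through one new inequality, (8) below.

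**Lower bound (Section 4).** We keep the standard reduction to mutual information used in [1], and reprove it. The key single-sample estimate is obtained in [1] from the Hanson–Wright inequality, a list-decoding lemma and a Fano-type argument. We replace these by a fourth moment and Jensen's inequality.

No result of [1] is assumed. We use only Gaussian concentration and the basic properties of entropy and mutual information [5].

## 2. Preliminaries

Replacing $Z_i$ by $R_iZ_i$ does not change the model, so we write
$$Y_i=R_i(X+\sigma Z_i).$$
Put $x=X/\sqrt L$ and
$$\kappa=\max_{R\in G}\big|\langle x,Rx\rangle-\mathbf 1\{R=\mathrm{Id}\}\big|.$$

**Lemma 1.** $\mathbb E\kappa^4\le72/L$.

*Proof.* The symmetric matrix $(R+R^\top)/2$ has eigenvalues $a_k\in[-1,1]$ and trace $L\,\mathbf 1\{R=\mathrm{Id}\}$. Hence $\langle x,Rx\rangle-\mathbf 1\{R=\mathrm{Id}\}$ has the law of $L^{-1}\sum_ka_k(\zeta_k^2-1)$, with $\zeta_k$ independent standard normals. The variables $\zeta_k^2-1$ have mean $0$, variance $2$ and fourth moment $60$. The normalised sum therefore has fourth moment at most $(60L+12L^2)/L^4\le72/L^2$. Sum over $R\in G$. ∎

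If $\nu$ is a nonnegative weight on $G$ of total mass at most $1$, expanding the square gives
$$\Big\|\sum_R\nu(R)Rx\Big\|^2\le\sum_R\nu(R)^2+\kappa.\tag{1}$$

Gaussian concentration [6, Theorem 5.6] states that a $c$-Lipschitz function $F$ of a standard Gaussian vector satisfies $\mathbb P(F>\mathbb EF+c\theta)\le e^{-\theta^2/2}$ for $\theta\ge0$. Let $W\sim\mathcal N(0,\frac vL\mathrm{Id})$, and let the random vector $a$ be independent of $W$. Conditionally on $a$, the norm $\|a+W\|$ has mean at most $\sqrt{\|a\|^2+v}$, and we may take $c=\sqrt{v/L}$. Thus, for $u\ge0$,
$$\mathbb P\Big(\|a+W\|>\sqrt{\|a\|^2+v}+\sqrt{2vu}\Big)\le e^{-Lu}.\tag{2}$$

## 3. The upper bound

**Proposition 2.** *Let $\alpha>2$, and suppose that $t:=n/\sigma^2$ tends to a finite limit $\tau>8\alpha/(\alpha-2)^2$. Then*
$$\limsup_{L\to\infty}\mathrm{MSE}(n)\le\frac1{1+\tau}.$$

The idea is as follows. There are $e^{\Theta(L)}$ ways to shift the samples. Since $n=o(L)$, there are only $e^{o(L)}$ ways to arrange samples in a few large clusters, each with a common shift, so clustered samples cannot overfit the noise. Unclustered samples can overfit, but a fraction $s$ of them gains at most $\beta s$ in length, where
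$$\beta=\sqrt{2/\alpha}.$$
When $\beta<1$ and $\tau$ is large enough, this gain does not make up for the lost signal.

*Proof.* Let $z_i=\sigma Z_i/\sqrt L$. For an *alignment* $g=(g_1,\dots,g_n)\in G^n$ and a set $J\subseteq[n]$, put
$$S(g)=\frac1n\sum_{i=1}^ng_i(x+z_i),\qquad w_J(g)=\frac1n\sum_{i\in J}g_iz_i.$$
The set $\{S(g):g\in G^n\}$ can be computed from the data: it is the set of all averages of shifted copies of $Y_1/\sqrt L,\dots,Y_n/\sqrt L$. Let $\hat S=S(\hat g)$ be a longest vector in this set, with ties broken lexicographically. Our estimator is
$$\hat X=\gamma\sqrt L\,\frac{\hat S}{\|\hat S\|},\qquad\gamma=(1+1/\tau)^{-1/2}.$$
Below, $o_P(1)$ denotes a random variable that tends to $0$ in probability and does not depend on $g$.

**Step 1: clusters.** Let $K=\lceil\log L\rceil$. Fix an alignment $g$, and let $\mu(R)$ be the fraction of indices $i$ with $g_i=R$. Call $R$ *heavy* if $\mu(R)\ge1/K$, and *light* otherwise. Define
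$$H=\{i:g_i\text{ is heavy}\},\quad T=[n]\setminus H,\quad s=\frac{|T|}n,\quad q=\Big(\sum_{R\text{ heavy}}\mu(R)^2\Big)^{1/2}.$$
Then
$$q\le1-s\qquad\text{and}\qquad q^2\le\max_R\mu(R).\tag{3}$$
Decompose $S(g)=A+w_T(g)+b$, where
$$A=\sum_{R\text{ heavy}}\mu(R)Rx+w_H(g),\qquad b=\sum_{R\text{ light}}\mu(R)Rx.$$
By (1), $\|b\|^2\le1/K+\kappa=o_P(1)$.

The quantities $A$, $q$ and $s$ depend on $g$ only through its *core* $(H,(g_i)_{i\in H})$. There are at most $K$ heavy shifts. A core is therefore specified by listing $K$ shifts and then assigning each index to one of them or to $T$. So the number of cores is at most
$$N=L^K(K+1)^n.$$
Since $n=O(L/\log L)$, we have $\log N=o(L)$.

**Step 2: a union bound.** Set $\delta=2(\log N)/L$ and $\eta=\sqrt{2\delta/t}$. Both tend to $0$.

Fix $g$ and a set $J$ of size $rn$. Then
$$w_J(g)\sim\mathcal N\Big(0,\frac r{tL}\mathrm{Id}\Big)\qquad\text{and}\qquad L^{|J|}=e^{Lrt/\alpha}.$$
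Apply (2) with $v=r/t$, first with $u=\delta$ and then with $u=\delta+rt/\alpha$. For any $a$ independent of $(z_i)_{i\in J}$, this gives
$$\mathbb P\Big(\|a+w_J(g)\|>\sqrt{\|a\|^2+r/t}+\eta\Big)\le N^{-2},\tag{4a}$$
$$\mathbb P\Big(\|a+w_J(g)\|>\sqrt{\|a\|^2+r/t}+\beta r+\eta\Big)\le N^{-2}L^{-|J|}.\tag{4b}$$
Consequently, with probability at least $1-3/N$, the following hold for all $g\in G^n$ and all $J\subseteq[n]$:
$$\|A\|\le\sqrt{q^2+\kappa+(1-s)/t}+\eta,\tag{5}$$
$$\|A+w_T(g)\|\le\sqrt{\|A\|^2+s/t}+\beta s+\eta,\tag{6}$$
$$\|w_J(g)\|\le\sqrt{r/t}+\beta r+\eta,\qquad r=|J|/n.\tag{7}$$
Indeed, each family of inequalities fails with probability at most $1/N$:

- For (5), use (4a) with $J=H$, together with (1), and sum over the at most $N$ cores.
- For (6), use (4b) with $J=T$ and $a=A$, which involves only $x$ and $(z_i)_{i\in H}$. Sum over the cores and over the at most $L^{|T|}$ alignments with a given core.
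- For (7), use (4b) with $a=0$. Sum over the $2^n\le N$ sets $J$ and the $L^{|J|}$ choices of $(g_i)_{i\in J}$.

Substitute (5) into (6), noting that $y\mapsto\sqrt{y^2+s/t}$ is increasing and $1$-Lipschitz on $[0,\infty)$. Add $\|b\|$ and use $s\le1-q$. We obtain, simultaneously for all alignments $g$,
$$\boxed{\ \|S(g)\|\le f(q)+o_P(1),\qquad f(q)=\sqrt{q^2+1/\tau}+\beta(1-q).\ }\tag{8}$$

**Step 3: convexity.** Let $S_0=x+\frac1n\sum_iz_i$ be the correctly aligned average. By the law of large numbers, in probability,
$$\|x\|\to1,\qquad\langle x,S_0\rangle\to1,\qquad\|S_0\|\to\sqrt{1+1/\tau}=f(1).\tag{9}$$
The function $f$ is convex. Squaring shows that
$$f(1)>f(0)\iff1-\beta^2>\frac{2\beta}{\sqrt\tau}\iff\tau>\frac{8\alpha}{(\alpha-2)^2},$$
which is our hypothesis. Let $\hat q$ be the value of $q$ for $\hat g$. By maximality, (8) and convexity,
$$\|S_0\|\le\|\hat S\|\le f(1)-(1-\hat q)\big(f(1)-f(0)\big)+o_P(1).$$
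Together with (9), this forces $\hat q\to1$ in probability.

**Step 4: the error.** Let $\hat R$ be a most frequent value among the $\hat g_i$, and let $J=\{i:\hat g_i\ne\hat R\}$. By (3), $r=|J|/n\le1-\hat q^2=o_P(1)$. Apply (7) to $\hat g$ and to the constant alignment $(\hat R,\dots,\hat R)$. With probability tending to $1$,
$$\|\hat S-\hat RS_0\|=\Big\|\frac1n\sum_{i\in J}(\hat g_i-\hat R)(x+z_i)\Big\|\le2r\|x\|+2\big(\sqrt{r/t}+\beta r+\eta\big)=o_P(1).$$
(A union bound over misaligned samples also appears in the last step of [1].)

By (9), $\langle\hat Rx,\hat S\rangle/\|\hat S\|\to\gamma$ in probability. Hence
$$\rho(X,\hat X)\le\Big\|\hat Rx-\gamma\frac{\hat S}{\|\hat S\|}\Big\|^2\longrightarrow1-\gamma^2=\frac1{1+\tau}$$
in probability. The squared norm here is at most $2\|x\|^2+2\le4+2\kappa$, so it is uniformly integrable by Lemma 1. Its expectation therefore has the same limit. ∎

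## 4. The lower bounds

The first lemma is the standard rate-distortion reduction, as used in [1].

**Lemma 3.** *If $\mathrm{MSE}(n)\le\varepsilon$, then*
$$\frac L2\log\frac1\varepsilon-\log L\le I(X;Y^n)\le\min\Big\{\frac L2\log\Big(1+\frac n{\sigma^2}\Big),\ n\,I(X;Y_1)\Big\}.$$

*Proof.* Take an estimator with risk $D=\mathbb E\rho(X,\hat X)$, and let $R_*$ attain the minimum in $\rho$. Conditioning reduces differential entropy, and the Gaussian maximises it for a given second moment. So
$$h(X\mid Y^n,R_*)\le h(X-R_*\hat X)\le\tfrac L2\log(2\pi eD).$$
Since $h(X)=\frac L2\log(2\pi e)$ and $R_*$ takes at most $L$ values,
$$\tfrac L2\log(1/D)\le I(X;Y^n,R_*)\le I(X;Y^n)+\log L.$$
Letting $D$ approach $\mathrm{MSE}(n)$ gives the left inequality.

By data processing, $I(X;Y^n)\le I\big(X;(X+\sigma Z_i)_{i\le n}\big)=\frac L2\log(1+n/\sigma^2)$. Finally, $I(X;Y^n)\le nI(X;Y_1)$ because the $Y_i$ are i.i.d. given $X$. ∎

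To bound $I(X;Y_1)$, we set aside the term of the true shift and apply Jensen's inequality to the rest. This device is familiar from soft-covering arguments in information theory; see, for example, [7]. Write $y_+=\max(y,0)$.

**Lemma 4.** *Let $\lambda=L/\sigma^2=\alpha\log L$. For every $\alpha>0$ and all large $L$,*
$$I(X;Y_1)\le(\alpha/2-1)_+\log L+\sqrt\lambda+1.$$

*Proof.* Let $\varphi$ be the density of $\mathcal N(0,\sigma^2\mathrm{Id})$. Given $X$, the sample $Y_1$ has density $\frac1L\sum_R\varphi(y-RX)$. Replacing the marginal density of $Y_1$ by $\varphi$ in the definition of mutual information adds a nonnegative Kullback–Leibler divergence. Thus
$$I(X;Y_1)\le\mathbb E\log\Big(\frac1L\sum_{R\in G}\frac{\varphi(Y_1-RX)}{\varphi(Y_1)}\Big).$$
The sum is unchanged when $Y_1$ is shifted, so we may replace $Y_1$ by $X+\sigma Z_1$. Its terms are then $e^{\xi_R}$, where
$$\xi_R=\lambda\langle Rx,x\rangle+\sqrt\lambda\,\langle Rx,Z_1\rangle-\tfrac\lambda2\|x\|^2.$$
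Put $U=\xi_{\rm Id}-\log L$ and $V=\frac1L\sum_{R\ne\rm Id}e^{\xi_R}$. Since $e^U+V\le e^{U_+}(1+V)$,
$$I(X;Y_1)\le\mathbb EU_++\mathbb E\log(1+V).$$

For the first term, use $\|x\|^2\le1+\kappa$ and $\mathbb E\langle x,Z_1\rangle^2=1$ to get
$$\mathbb EU_+\le(\alpha/2-1)_+\log L+\sqrt\lambda+\tfrac\lambda2\,\mathbb E\kappa.$$
For the second, note that
$$\mathbb E[V\mid X]=\frac1L\sum_{R\ne\rm Id}e^{\lambda\langle Rx,x\rangle}\le e^{\lambda\kappa}.$$
Jensen's inequality, conditionally on $X$, gives $\mathbb E\log(1+V)\le\log2+\lambda\,\mathbb E\kappa$. The claim follows because $\log2<1$ and, by Lemma 1, $\lambda\,\mathbb E\kappa=O(L^{-1/4}\log L)\to0$. ∎

## 5. Proof of Theorem B

**Part 1.** Lemma 3 gives $1+n^*/\sigma^2\ge L^{-2/L}/\varepsilon$, so $\liminf n^*/\sigma^2\ge1/\varepsilon-1$.

Conversely, take any $\tau>1/\varepsilon-1$. The hypothesis on $\varepsilon$ gives
$$\tau>\Big(\frac{\alpha+2}{\alpha-2}\Big)^2-1=\frac{8\alpha}{(\alpha-2)^2}.$$
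By Proposition 2, $\limsup\mathrm{MSE}(\lceil\tau\sigma^2\rceil)\le1/(1+\tau)<\varepsilon$. Hence $n^*\le\lceil\tau\sigma^2\rceil$ for all large $L$. Letting $\tau\downarrow1/\varepsilon-1$ gives $\limsup n^*/\sigma^2\le1/\varepsilon-1$.

**Part 2.** For $\alpha\le2$, Lemmas 3 and 4 and the identity $L=\lambda\sigma^2$ give
$$n^*\ge\frac{\frac L2\log(1/\varepsilon)-\log L}{\sqrt\lambda+1}=\big(\tfrac12-o(1)\big)\sqrt\lambda\,\sigma^2\log(1/\varepsilon),$$
uniformly for $\varepsilon$ bounded away from $1$. ∎

## 6. Remarks

1. Some restriction on $\varepsilon$ is necessary in B(1). For $\alpha>2$, Lemmas 3 and 4 give $\liminf n^*/\sigma^2\ge\frac\alpha{\alpha-2}\log(1/\varepsilon)$, which exceeds $1/\varepsilon-1$ when $\varepsilon$ is close to $1$. We do not claim that our range of $\varepsilon$ is optimal.
2. The proof uses only that $G$ is a group of $L$ orthogonal $L\times L$ matrices whose non-identity elements have trace zero. Theorem B therefore holds for the regular representation of any group of order $L$, including two-dimensional cyclic shifts of an image with $L$ pixels.
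3. As in [1], the estimator uses exhaustive search, and no claim of computational efficiency is made.
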